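# A short proof of Lyu's synchronization theorem for firefly automata on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu proved that the κ-color firefly cellular automaton on a finite tree, with 3 ≤ κ ≤ 6, synchronizes exactly when every vertex blinks infinitely often, and that this fails for every κ ≥ 7. We give a short, self-contained proof by a single induction on blink times. We also improve his time bounds for κ = 3, 4. For κ = 5, 6 our time bound is weaker than the ones he states, and we show that the reduction lemma behind his five-color bound is false.

## 1. Results

Fix κ ≥ 3 and put m = ⌊κ/2⌋ and r = ⌈κ/2⌉. Each vertex has a color in ℤ/κ and *blinks* when its color is 0. A vertex is *held* at time t if its color is in {1,…,m} and some neighbor blinks. Held vertices keep their color, and all others add 1. This is Lyu's model [1], with colors shifted so that the blinking color is 0. A trajectory *synchronizes* if all colors eventually agree.

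**Theorem 1 (Lyu).**

1. For 3 ≤ κ ≤ 6, a trajectory on a finite tree synchronizes if and only if every vertex blinks infinitely often.
2. For 3 ≤ κ ≤ 6, all trajectories on a finite tree synchronize if and only if its maximum degree is less than κ.
3. For κ ≥ 7, some finite tree of maximum degree at most κ/2 + 1 has a non-synchronizing trajectory in which every vertex blinks infinitely often.

**Previous work.** The cases κ ≤ 5 and κ = 7 are in [1], and the rest is in [2]. The hard case is κ = 6, and the only proof I know occupies Sections 5–8 of [2]. It takes a minimal counterexample, classifies its branches, excludes two branch types by separate arguments, and propagates two "fractal" types to the root.

The periodic patterns used below are Lyu's. So are the ideas of propagating them to the root and of following the phases of leaves from one blink to the next.

**What is new.** We put all the patterns into one induction hypothesis, valid on any periodic orbit in which every vertex blinks. This removes the minimal counterexample, the width and branch-width lemmas, the separate exclusion arguments and the transition digraphs. The six-color case reduces to counting with two tables, both checkable by hand. No result of [1] or [2] is used.

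Let N(κ) be the worst-case synchronization time on a tree with n vertices, diameter d ≥ 1 and maximum degree less than κ.

**Theorem 2.** N(3) ≤ 3d and N(4) ≤ 26d. For κ = 5, 6, we have N(κ) = O(nd).

**Where this falls short.** Theorem 1.2 of [2] states the bounds 9(d+1), 30(d+1), 24(d+1) and O(d²) for κ = 3, 4, 5, 6. Theorem 2 improves the first two. **I do not prove the last two**, and I do not know whether they hold. Section 7 explains the difficulty with the arguments given for them.

## 2. Blink times

Fix a vertex v. A time is a *pulse* if some neighbor of v blinks then, and is *free* otherwise. A *g-gap* is an interval of length g between consecutive blinks of v. Inside a gap, times are measured from its start.

After a blink, v needs m free times to pass from color 1 to color m+1. It then advances unconditionally. This gives two rules.

- **(G)** In a g-gap, g − r is the m-th free time after 0. In particular g ≥ κ.
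- **(N)** Adjacent vertices never blink exactly r steps apart.

If no vertex is held from time t on, the coloring at time t is constant. Indeed, if two neighbors have a fixed nonzero color difference, one of them has a color in {1,…,m} whenever the other blinks.

Root the tree. Call a vertex *passive* if it is held only at times when its parent blinks. Thus a passive root is never held. Through Section 4, time runs over ℤ and each vertex blinks in every sufficiently long interval.

At a blink of v, the *offset* of a passive child is the time until that child's next blink. The child was not held in the previous κ−1 steps. So if its color is j, it blinked j steps ago, and j ≠ r by (N). Its offset is

$$\kappa-j+1\ \text{ if } 1\le j\le m,\qquad \kappa-j\ \text{ otherwise.}\tag{1}$$

For κ = 3, 4, 5, 6 the possible offsets are therefore {3}, {1,4}, {1,4,5} and {1,2,5,6}. A child with offset a blinks at a, a+κ, … throughout the gap. Its next offset is given by (1) with j ≡ g − a (mod κ).

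Let **L** be the set of offsets of the passive children at a blink of v. Call two offsets *adjacent* if they differ by 1 mod κ. Equal offsets stay equal. Adjacent offsets stay adjacent or merge, because (1) could only separate j = m from j = m+1, and one of these is r.

So |L| never increases, and while |L| is constant the number of adjacent pairs never decreases. Call v *steady* if both numbers are constant. In a periodic trajectory every vertex is steady.

**Lemma 3.** Let κ ≤ 6. Suppose all children of v are passive, and 1, 2 ∉ L at some blink of v. Then v is passive from that blink on.

*Proof.* No child blinks at times 1,…,m+1, and the parent blinks at most once among them. By (G), g ≤ κ+1 and only the parent holds v in this gap. A next offset a ∈ {1,2} would require κ ≥ 4 and a child's blink at time g + a − κ ∈ {1,2,3}. There is no such blink, so the hypothesis persists. ∎

## 3. The induction

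Call a non-root vertex *active* if, after a shift of time, it fits a row of the table below. This means that it blinks exactly at the listed times modulo the period, and that in every period its parent blinks at one of the anchor times. That blink of the parent is called an *anchor*. For κ = 3 no vertex is active.

| κ | type | period | blinks | anchor times |
|---|---|---|---|---|
| 4 | | 8 | 0 | 3 |
| 5 | | 8 | 0 | 2 |
| 6 | A | 12 | 0 | 4 or 5 |
| 6 | B | 16 | 0, 9 | 2 or 4 |
| 6 | C | 19 | 0, 10 | 1 or 4 |
| 6 | D | 19 | 0, 11 | 2 or 4 |

**Proposition 4.** Let 3 ≤ κ ≤ 6. Suppose v is steady and each child of v is passive or active. Then either v is active, or all its children are passive and L never contains 1 or 2.

*Proof of Theorem 1, parts 1 and 2.* Suppose every vertex blinks infinitely often. The trajectory enters a periodic orbit, which we extend to all times. Choose any root. By Proposition 4, Lemma 3 and induction from the leaves, every vertex is passive or active.

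The root has no parent, so it is passive and is never held. Since the root was arbitrary, no vertex is ever held, and the orbit is synchronized. The converse is clear.

If v has degree less than κ, any κ consecutive times include a free one. So v blinks in every interval [t, t + κm + r − 1].

If v has degree at least κ, give it color 1. Make each component of its complement monochromatic, using all κ colors. Then v is held forever. ∎

From now on p denotes the parent of v, if there is one.

*Proof of Proposition 4 for κ ≤ 5.* For κ = 3 there is nothing to prove. For κ = 4, 5, let s = 3, 2 respectively be the anchor time. By (G) and (N), an 8-gap has pulses at 1, s and 4. No passive child blinks at time s.

Suppose v has an active child. Its anchors are 8 apart, and v has no other blinks. The only alternative would be two 4-gaps with κ = 4, but the second would contain the child's pulse at time 1. So all gaps are 8, and active children blink only at time 8 − s. The pulse at s therefore comes from p, and v is active.

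Now suppose all children are passive. A gap has length at most κ+1 unless both 1 and s are pulses. In that case 1 ∈ L, the parent blinks at s, and (G) gives:

- g = κ+2 if 4 ∉ L;
- g = 8 if L = {1,4};
- g ∈ {10,11} if L = {1,4,5}. This merges two offsets, so steadiness excludes it.

A next offset 1 requires a child's blink at time g + 1 − κ, which is impossible when g ≤ κ+2. So offset 1 arises only from an 8-gap with L = {1,4}. If it ever arises, steadiness forces L = {1,4} at every blink. Then every gap is such an 8-gap, and v is active. ∎

## 4. Proposition 4 for six colors

By (G) and (N), a 6-gap has no pulse at 1 or 2. For g ≥ 7,

> exactly one time in W = {1,…,g−4} ∖ {3} is free.

We will repeatedly use that p blinks at most once in any six consecutive times.

### What the children can do

Passive children never blink at times ≡ 3, 4 (mod 6) in a gap. Formula (1) gives Table 1, where × marks a case forbidden by (N).

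**Table 1. The next offset.**

| g mod 6 | offset 1 | offset 2 | offset 5 | offset 6 |
|---|---|---|---|---|
| 0 | 1 | 2 | 6 | 6 |
| 1 | 6 | 1 | 5 | 6 |
| 2 | 6 | 6 | × | 5 |
| 3 | 5 | 6 | 2 | × |
| 4 | × | 5 | 1 | 2 |
| 5 | 2 | × | 6 | 1 |

If all four offsets are present, two of them merge. Hence |L| ≤ 3. Writing sets as strings, the steady moves of triples are

126 → 126 (g ≡ 0), 156 → 126 (g ≡ 5), 125 → 256 (g ≡ 3), 256 → 125 (g ≡ 4).

The set 156 has no steady predecessor, so it never occurs. Thus **|L| ≤ 2 unless g ≡ 0, 3 or 4.**

Given an active child, the *phase* of a blink of v is its time within that child's period. A blink that is not an anchor is at least 6 steps from every anchor. It also obeys (N), and it cannot start a 6-gap with a pulse at 1 or 2. This leaves the following non-anchor phases:

- A: 10, and then the next blink is at 17;
- B: 8, 9, 10, 11;
- C: 8, 9, 10, 11, 12, 14, 15;
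- D: 9, 10, 11, 12, 13, 15.

At most one of these occurs between consecutive anchors, except for the pair 8, 15 in type C.

Subtracting the starting phase of each possible gap from the child's blink times gives Table 2. Where needed, brackets list all possible lengths of the preceding gap.

For example, the 11-gaps for type C are 1→12, 4→15, 9→20 and 12→23. The last three give the times 6, 1 and 7 in W. The gap 9→20 must follow the 8-gap 1→9.

**Table 2. Times in W at which an active child can blink.**

| g | A | B | C | D |
|---|---|---|---|---|
| 7 | 2 | | 2 | |
| 8 | | | 4 [7,11,14] | 4 [11,13] |
| 9 | | 5 | 5 | |
| 10 | | 1 [6], 6 [6,8] | 6 | 6 |
| 11 | 7 | 7 | 1 [8], 6, 7 | 1 [6,8], 7 |
| 12 | 7, 8 | 1 [6], 8 | 2 [7], 8 | 2 [7], 8 |
| 13 | 8 | | 9 | 1, 9 |
| 14 | | 5 | 1, 9, 10 | 2, 10 |
| 15 | | | 2, 11 | |
| 16 | | 5, 7, 12 | 6 | |
| 17, 18 | | 7, 14 | | 7 |
| 19 | | | 6, 9, 15 | 7, 9, 15 |
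| ≥ 20 | | | 9, 18 | 9, 17 |

### Step 1. Every gap is at most 12

Suppose S ⊆ W lies within six consecutive times and contains no blink of an active child. Each offset accounts for at most one time in S, so does p, and at most one time is free. Hence |S| ≤ |L| + 2. The following sets violate this bound.

| g | 13 | 14 | 15 | 17, 18 | 19 | ≥ 20 |
|---|---|---|---|---|---|---|
| S | 2, 4, 5, 6, 7 | 4–8 or 6–10 | 4–9 | 8–13 | 10–14 | 10–15 |

For g = 14, use 4–8 if no child has type B, and 6–10 otherwise. The second choice works because type B excludes types C and D. Indeed, type B forbids blinks of v at phases 12–15 modulo 16. Since gcd(16,19) = 1, both anchor times of a period-19 child would fall in that range in some period.

For g = 16, Table 1 gives 1 ∉ L, so no child blinks at 1, 4, 9 or 10. Then each of {1,4} and {9,10} contains a free time, a contradiction.

### Step 2. What long gaps require

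A gap g ≥ 10 cannot follow a 6-gap. Otherwise L ⊆ {6} and no child blinks at 2, 4 or 5, which leaves two free times. With this in mind, the tables give four facts.

**(a) In a 9-gap, L contains 1 or 2.** Otherwise no child blinks at 1, 2 or 4.

**(b) In a 10-gap, p blinks at 1 or 4, and children blink at 2, 5 and 6. In particular 2, 5 ∈ L.** No child blinks at 1 or 4, so p blinks at one of these times and the other is free. The remaining times of W must come from children.

**(c) In an 11-gap, p blinks at 2 or 4, and children blink at 1 and 5. In particular 5 ∈ L.** No child blinks at 2 or 4, and the same argument applies.

**(d) In a 12-gap, |L| = 3.** No active child blinks at 1, 4, 5 or 6. If |L| ≤ 2, then L is a pair in {1,5,6}, the parent supplies a third of these four times, and the fourth is free. So an active child blinks at 2, and the preceding gap is 7.

Steadiness across the 12-gap forces L = {1,6}. By Table 1, the previous set was {1,2} or {2,6}. The first is impossible in a 7-gap, and the second contradicts steadiness.

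### Step 3. The three cases

By steadiness, one of the following holds at all blinks of v.

**Case 1: |L| = 3.** If L is always {1,2,6}, all gaps are 12. No child blinks at 4 or 5, so p blinks at one of them, and v has type A. Otherwise L alternates between {2,5,6} and {1,2,5}, with gaps 10 and 9. By (b), v has type C.

**Case 2: L is a non-adjacent pair.** There is no 6-gap, since L contains 1 or 2. There is no 12-gap, by (d). By (b) and Table 1, the set {2,6} has no steady move, so it never occurs. The remaining moves are

$$\{1,5\}\xrightarrow{\,9\,}\{2,5\}\xrightarrow{\,7\text{ or }10\,}\{1,5\}.$$

In each 9-gap no child blinks at 2 or 4, so p blinks at one of them. If there is no 10-gap, v therefore has type B.

Consider any 10-gap. By (b), an active child blinks at time 6. The preceding gap is 9, so this child has type C or D, and the gap is 4→14 or 13→23. Consecutive anchors of this child are 16 to 22 steps apart. They are therefore exactly two gaps apart, at distance 16 or 19.

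Distance 16 takes phase 4 to phase 1, so it cannot occur twice in succession. Hence 10-gaps occur arbitrarily late.

On the other hand, one end of our 10-gap is an anchor of phase 4. The anchor before such an anchor is at least 19 steps earlier, hence exactly 19 steps earlier and again of phase 4. So no 7-gap occurs before any 10-gap. Thus the gaps alternate 10, 9, and v has type C by (b).

**Case 3: |L| ≤ 1 or L is an adjacent pair.** Now L never contains 5 together with 1 or 2. By (b) and (d), no gap is 10 or 12.

By Table 1, offset 2 could arise only from offset 5 in a 9-gap, or from offset 1 in an 11-gap. Facts (a) and (c) exclude both, so 2 ∉ L always. Offset 1 can then arise only from offset 6 in an 11-gap, after which L = {1,6} by (c). A 9-gap would need 1 ∈ L and 6 ∉ L, so all gaps lie in {6,7,8,11}.

In an 11-gap we have 5 ∈ L and hence 1 ∉ L. By (c), an active child blinks at time 1. So if all children are passive, there is no 11-gap and L never contains 1 or 2, as required.

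Suppose now that v has an active child. In an 8-gap some child blinks at 1, 2 or 4. It is either passive with offset 1, or active and blinking at 4. Hence *every 8-gap follows a 7-gap or an 11-gap*.

In an 11-gap, the active child blinking at time 1 has type C or D. The preceding gap is then the 8-gap 1→9 or 2→10, which starts at an anchor. By the list of phases, no 7-gap ends at an anchor of type C or D. Hence *every 11-gap is preceded by gaps 11, 8*.

Finally, 11-gaps occur arbitrarily late. Otherwise all late gaps are 6, 7 or 8, and each 8 follows a 7. The only such routes from one anchor to the next are

4→10→17 (type A), 4→11→18 (type B), 1→8→15→23 (type C).

Each ends at the other anchor phase, so none can be repeated. This is a contradiction.

Thus the gaps alternate 11, 8, and v has type D by (c). This proves Proposition 4. ∎

## 5. Seven or more colors

We prove part 3 of Theorem 1 with variants of Lyu's examples. In each one, some vertex has all its gaps longer than κ, so the trajectory does not synchronize. All degrees are at most m+1 < κ, so every vertex blinks infinitely often.

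**Odd κ = 2m+1 ≥ 7.** Take a star with m+1 leaves having distinct offsets in

P = {1,…,m−1} ∪ {m+2,…,2m}.

This is possible since 2m−2 ≥ m+1. The m-th free time is κ, so g = κ + r. By (1), an offset a ≤ m−1 becomes a + r, and an offset a ≥ m+2 becomes a − r. This permutes P, so the situation repeats.

**Even κ = 2m ≥ 10.** Choose a, b, c ≥ 2 with a + b + c = m+1. Take a star with m+1 leaves whose offsets modulo κ are the positions of the ones in

$$w(a,b,c)=1^a\,0^{c-1}\,1^b\,0^a\,1^c\,0^{b-1},$$

indexed from 0. The m-th free time is κ + a, so g = κ + a + m. Read cyclically from position a + m, the word is

$$1^c\,0^{b-1}\,1^a\mid 0^{c-1}\,1^b\,0^a.$$

The leaves in the last m positions, after the bar, are held and move one place to the right. The result is w(c,a,b), so the situation repeats.

**κ = 8.** Take adjacent vertices u and w with three leaves each. Let u blink at time 0, with its leaves next blinking at 2, 6, 8. Let w blink at time 1, with its leaves next blinking at 4, 7, 9.

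The next four free times of w are 2, 3, 5, 6. So w blinks at 10, and its leaves next blink at 12, 16, 18. The next four free times of u are 3, 4, 5, 7. So u blinks at 11, and its leaves next blink at 14, 17, 19. This is the original situation ten steps later, with u and w exchanged. ∎

## 6. Proof of Theorem 2

It suffices to bound the last time at which any vertex is held.

**κ = 3.** Suppose a neighbor c holds v at time t ≥ 3. If v was also held at t−1, then at t−2 it either blinked or was held. The first contradicts (N), and the second needs three neighbors. So v blinked at t−1.

The vertex c had color 1 at t−2, and by (N) it did not blink at t−3. Hence it was held at t−3, by a neighbor other than v. Iterating gives a path with ⌊t/3⌋ + 1 edges, so t < 3d.

**κ = 4.** Choose any root, and suppose all children of v are passive from time t. Then v blinks in [t+3, t+12]. From that blink on, the calculation in Section 3 applies, and for κ = 4 it does not need steadiness. Each gap is either an 8-gap in which p blinks at 3, or has length at most 6 and ends with 1 ∉ L.

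Two consecutive gaps of the first kind would give p an 8-gap, as in Section 3. Its pulses at 1, 3 and 4 would need three neighbors other than v, contrary to the degree bound. By Lemma 3, v is passive from time t + 12 + 8 + 6 = t + 26. By induction, the root is never held from time 26d on.

**κ = 5, 6.** We need a finite form of Proposition 4. There is a constant K ≥ 50 with the following property.

> Suppose that during [t−K, t+K] the vertex v is steady and each child is passive or active. Then either v is active during [t−50, t+50], or all children are passive and v has a blink in that interval with 1, 2 ∉ L.

Otherwise take counterexamples with K → ∞ and translate t to 0. Degrees and gaps are bounded. So along a subsequence, the neighborhoods of v, their colors on bounded time intervals, and the children's patterns all stabilize. The limit contradicts Proposition 4, whose proof did not use finiteness of the tree.

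Choose any root, and let τ(c) be the first time from which c is passive forever. At a blink at time t, count in L only the children with τ(c) + κ ≤ t. Call a time *exceptional* if it lies in some [τ(c), τ(c)+κ], or if it is a blink at which some vertex's |L| or number of adjacent pairs changes.

By the monotonicity in Section 2, there are O(n) exceptional times. So some interval I of length 2K(d+2), ending by time O(nd), contains none.

We claim that a vertex v of height h either has τ(v) before I, or is active on I with K(h+1) steps removed from each end. Assume this for its children, and apply the finite form at each time of the shortened interval.

- If the second alternative ever holds, no child is active, so every child c has τ(c) before I. Lemma 3 puts τ(v) before the end of I. Since τ(v) is exceptional, it precedes I.
- Otherwise v is active on all these windows. The patterns agree, because two consecutive gaps determine the type and the time shift.

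The root cannot be active, so it is never held after time O(nd). ∎

## 7. The two bounds not recovered

The five-color bound in [2] rests on Lemma 3.3 there. That lemma concerns a vertex v whose children are at least two leaves, and whose siblings are all leaves. It asserts that v stops influencing the rest of the tree within 15 steps of any blink of v at a time t ≥ 3. This is false.

Take κ = 5 and a path x₀,…,x_k with two leaves attached to each vertex. Start x_i in the active pattern of Section 3, blinking at times ≡ −2i (mod 8) with L = {1,4}. For i ≥ 1, the vertex x_{i−1} supplies the anchors of x_i.

Since x₀ has no anchor, the pattern breaks down one vertex at a time. By (G) and induction, x_i keeps period 8 until its blink at time 6i, and then blinks at 6i+6 and 6i+11. For i < k, it is held at time 6i+12 by x_{i+1} alone, and blinks at 6i+17. So x_k still influences x_{k−1} at time 6k+6, which is unbounded.

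For six colors, the argument in [2, §5.3] aims to show that within O(d) steps the dynamics restricts to *some* proper subtree. The deduction of O(d²) needs a whole layer of the tree to be removed in that time. Removing one vertex at a time gives only O(nd), the bound proved here. Neither issue affects Theorem 1.
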